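# The Identification Capacity of Strictly Entanglement-Breaking Quantum Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the capacity for identifying classical messages via every finite-dimensional entanglement-breaking channel that is followed by an arbitrarily small loss. This class contains the interior of the set of entanglement-breaking channels. The identification capacity equals the transmission capacity, although the inputs may be entangled and the receiver's tests need not be compatible. The strong converse holds with exponential speed. In particular, the qubit depolarizing channel with parameter $p>2/3$ has identification capacity $1-H_{\mathrm b}(p/2)$ bits. The converse is a counting argument. We show that all outputs of $n$ channel uses can be described to exponential accuracy by $e^{nR}$ bits, for every $R$ above the Holevo capacity. The description combines successive sampling with a spectral estimate for a resampling chain.

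## I. Introduction

In identification via channels, the receiver picks one message and only has to decide whether it was sent. Ahlswede and Dueck [1] showed that the number of messages then grows doubly exponentially in the blocklength. For a discrete memoryless channel, the double exponential rate is the Shannon capacity, and Han and Verdú [2] proved the strong converse. With noiseless feedback, the rate becomes an output entropy [3].

Mross, Deppe and Jorswieck [4] recently refined the feedback result to second order. Their converse assigns a short description to each message and counts the descriptions. They note that for other identification models, progress is often blocked by a missing strong converse. For quantum channels, even the capacity is unknown in general.

Löber [5] introduced the quantum problem and showed that the transmission capacity $C$ is achievable. Ahlswede and Winter [6] proved that it is optimal when the channel input is classical. Quantum inputs change the picture: a noiseless qubit has identification capacity two bits [7]. Hayden and Winter [8] extended this gain to sufficiently clean channels, where the entanglement-assisted capacity $C_E$ is achievable; see [9] for a survey. Upper bounds were obtained by soft covering [10] and by Gaussian mean width [11], and Singh [12] recently proved that $C_E$ is a strong converse bound for all channels. This settles the problem at low noise. At high noise, $C$ and $C_E$ can be far apart, and to our knowledge the identification capacity was not known even for the depolarizing channel.

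In this work, we determine the identification capacity of all strictly entanglement-breaking channels and show that it equals $C$. An entanglement-breaking channel measures its input and prepares a state. Applying [6] to the preparation step gives too large a bound, because it ignores the noise in the measurement. With entangled inputs, this noise is not independent across channel uses. We use only that each outcome remains noisy when conditioned on all other outcomes.

Several ingredients are adapted from earlier work. Sampling from the input comes from resolvability [2], [6]. That random conditioning removes correlations is the pinning argument of [13], [14]. Counting the slow modes of a Markov chain through its powers is in the spirit of [15]. We also use a norm inequality of King [16], concentration for Lipschitz observables as in [17], and descriptions by lists of prediction errors as in [18].

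Section II gives the model and the results, and Section III evaluates two examples. Section IV derives the capacity from a covering theorem, which is proved in Section V.

### A. Notation

All spaces are finite-dimensional. Rates are in nats unless stated otherwise, and $H_{\mathrm b}$ is the binary entropy in bits. We write $H$ for the von Neumann entropy, $D$ for the relative entropy and $\|\cdot\|_r$ for the Schatten norms. The spectral projector of $Y$ on $[a,\infty)$ is $\{Y\ge a\}$, and $Y\circ Z=(YZ+ZY)/2$. A nonnegative measure $q$ has mass $|q|$ and normalization $\hat q=q/|q|$. For a set $\mathcal S$ of operators, $\operatorname{Cov}(\mathcal S,\lambda)$ is the least number of sets of trace-norm diameter at most $\lambda$ that cover $\mathcal S$.

## II. Identification via Quantum Channels

### A. System Model and Preliminaries

Let $\mathcal N$ be a quantum channel from $A$ to $B$. We denote its classical transmission capacity by $C(\mathcal N)$ and its entanglement-assisted capacity by $C_E(\mathcal N)$. Its Holevo capacity is [19]
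$$\chi(\mathcal N)=\min_Q\max_\rho D(\mathcal N(\rho)\|Q).$$

**Definition 1.** An $(n,N,\lambda_1,\lambda_2)$-*identification (ID) code* consists of states $\rho_i$ on $A^{\otimes n}$ and operators $0\le D_i\le I$ on $B^{\otimes n}$, $i\in[N]$, such that for all $i\ne j$,
$$\operatorname{tr}D_i\,\mathcal N^{\otimes n}(\rho_i)\ge1-\lambda_1,\qquad \operatorname{tr}D_i\,\mathcal N^{\otimes n}(\rho_j)\le\lambda_2 .$$

**Definition 2.** For $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$, let $N^*(n,\lambda_1,\lambda_2|\mathcal N)$ be the largest size of such a code. The *ID capacity* is
$$C_{\mathsf{ID}}(\lambda_1,\lambda_2|\mathcal N)=\liminf_{n\to\infty}\frac1n\ln\ln N^*(n,\lambda_1,\lambda_2|\mathcal N).$$

**Theorem 1** (Löber [5], Singh [12]). *For every channel,*
$$\chi(\mathcal N)\le C(\mathcal N)\le C_{\mathsf{ID}}(\lambda_1,\lambda_2|\mathcal N)\le C_E(\mathcal N).$$

A channel is *entanglement-breaking* if it has the form $\rho\mapsto\sum_x\operatorname{tr}(M_x\rho)\,\sigma_x$, with a finite POVM $(M_x)$ and states $\sigma_x$ [20]. Such channels satisfy $C=\chi$ [21].

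**Definition 3.** A channel is *strictly entanglement-breaking* if
$$\mathcal N(\rho)=(1-\epsilon)\mathcal N_0(\rho)+\epsilon\,(\operatorname{tr}\rho)\,\omega_0\tag{1}$$
for some entanglement-breaking channel $\mathcal N_0$, some state $\omega_0$ and some $\epsilon\in(0,1]$.

Every interior point of the convex set of entanglement-breaking channels has this form. Hence almost every entanglement-breaking channel is strictly entanglement-breaking. So is every entanglement-breaking channel followed by an erasure of positive probability.

### B. Main Result

**Theorem 2.** *Let $\mathcal N$ be strictly entanglement-breaking. For all $\lambda_1,\lambda_2>0$ with $\lambda_1+\lambda_2<1$,*
$$C_{\mathsf{ID}}(\lambda_1,\lambda_2|\mathcal N)=C(\mathcal N)=\chi(\mathcal N).$$
*Moreover, for every $R>\chi(\mathcal N)$ there is $c>0$ such that, for all large $n$, every ID code with $\ln\ln N\ge nR$ satisfies $\lambda_1+\lambda_2\ge1-e^{-cn}$.*

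The converse follows from a statement about the set $\mathcal O_n$ of all output states of $\mathcal N^{\otimes n}$.

**Theorem 3.** *Let $\mathcal N$ be strictly entanglement-breaking and $R>\chi(\mathcal N)$. There is $c>0$ such that, for all large $n$,*
$$\ln\ln\operatorname{Cov}(\mathcal O_n,e^{-cn})<nR .$$

**Corollary 1.** *Consider the depolarizing channel $\rho\mapsto(1-p)\rho+pI/d_A$ with $d_A/(d_A+1)<p\le1$. Its ID capacity is*
$$\ln d_A-H\Big(1-p+\frac p{d_A},\frac p{d_A},\dots,\frac p{d_A}\Big).$$

*Proof.* The channel is entanglement-breaking at $p=d_A/(d_A+1)$ [22], so it has the form (1) for larger $p$. The stated expression is its Holevo capacity. ∎

**Corollary 2.** *The capacity in Theorem 2 does not change if the sender may also transmit $o(n)$ noiseless qubits.*

*Proof.* Let $r=e^{o(n)}$ be the dimension of the extra system. An input is an $r\times r$ block matrix. Each block is a combination of four states on $A^{\otimes n}$, with coefficients of modulus at most one. We describe all coefficients and the outputs of all these states to accuracy $e^{-cn}$, using Theorem 3. This gives a cover of vanishing diameter by $\exp(e^{nR+o(n)})$ sets. The argument of Section IV-B then applies. ∎

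## III. Numerical Results

For the qubit depolarizing channel, the table compares Corollary 1 with the upper bound of Theorem 1, in bits per channel use. The ratio of the two tends to three as $p\to1$.

| $p$ | ID capacity | Upper bound $C_E$ |
|---|---|---|
| 0.7 | 0.0659 | 0.1697 |
| 0.8 | 0.0290 | 0.0781 |
| 0.9 | 0.0072 | 0.0204 |

The gap that Theorem 2 closes can be arbitrarily large. Let $d_A$ be prime. Measure the input in a uniformly chosen one of $d_A+1$ mutually unbiased bases, and output the basis and the result, or an erasure with probability $\epsilon>0$. Then $C_E=(1-\epsilon)\log_2d_A$ bits. For every input, the $d_A(d_A+1)$ measurement outcomes have collision probability at most $2/(d_A+1)^2$. Hence $\chi$, and with it the ID capacity, is below one bit in every such dimension.

## IV. Proof of Theorem 2

### A. Achievability

This is the lower bound in Theorem 1.

### B. Converse

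Let $\ln\ln N\ge nR$ with $R>\chi(\mathcal N)$. By Theorem 3, there are messages $i\neq j$ whose outputs lie in one set of diameter at most $e^{-cn}$. Therefore
$$1-\lambda_1-\lambda_2\le\operatorname{tr}D_i\,\mathcal N^{\otimes n}(\rho_i-\rho_j)\le e^{-cn}.$$
This proves both assertions. ∎

## V. Proof of Theorem 3

We split the channel uses, called *sites*, into $K$ blocks and remove the blocks one at a time. The output on the remaining sites is described by sampling the measurement outcomes of the removed block. For most blocks, this determines the joint output up to a small relative entropy. A few more erasures then let us describe it accurately in trace norm. The remaining blocks are so few that we can afford to describe them in full.

### A. Reduction to Classical Sources

Fix a sequence with $\ln n\le u_n=o(n)$. It suffices to prove
$$\limsup_{n\to\infty}\frac1n\ln\ln\operatorname{Cov}(\mathcal O_n,e^{-u_n})\le\chi(\mathcal N).\tag{2}$$
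Indeed, if Theorem 3 failed for some $R$, there would be $n_1<n_2<\dots$ with $\ln\ln\operatorname{Cov}(\mathcal O_{n_i},e^{-n_i/i})\ge n_iR$. This contradicts (2) for a suitable sequence $u_n$.

Fix $\gamma>0$ and $0<\delta<\epsilon/4$. By (1), on states we have $\mathcal N=(1-2\delta)\mathcal N_1+2\delta\omega_0$, where
$$\mathcal N_1(\rho)=\sum_{x\in\mathcal X}\operatorname{tr}(M_x\rho)\,\sigma_x$$
is entanglement-breaking. By continuity of entropy, $\chi(\mathcal N_1)\to\chi(\mathcal N)$ as $\delta\to0$.

Let $\mathcal V$ be the compact convex set of outcome distributions of the POVM $(M_x)$. For a set $V$ of sites, call a distribution on $\mathcal X^V$ *admissible* if the conditional law of each coordinate, given all the others, lies in $\mathcal V$. Admissibility is preserved by conditioning on coordinates, marginals, mixtures and limits. Measuring every site of a state on $A^{\otimes n}$ gives an admissible distribution.

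Let $K$ be an integer, chosen below. For $0\le t\le K$, put
$$\delta_t=\delta(2-t/K),\qquad \sigma^t_x=(1-\delta_t)\sigma_x\oplus\delta_t .$$
Thus $\sigma_x^t$ is $\sigma_x$ after an erasure of probability $\delta_t$, and it acts in dimension $d=\dim B+1$. For a sequence $x$, the symbol $\sigma_x^t$ denotes the tensor product, and we write $\Lambda_tq=\sum_xq(x)\sigma^t_x$. We have $\Lambda_t=\mathcal E_t\Lambda_{t+1}$, where $\mathcal E_t$ erases each site independently with some probability $\vartheta_t\ge\delta/K$.

Replacing erasures by $\omega_0$ does not increase trace distances. It therefore suffices to cover the states $\Lambda_0p$ with $p$ admissible on $\mathcal X^n$.

### B. Parameters and Two Estimates

Choose a state $Q>0$ with $D(\mathcal N_1(\rho)\|Q)\le\chi(\mathcal N_1)+\gamma$ for all $\rho$. Put
$$\chi'=\chi(\mathcal N_1)+2\gamma,\qquad Q^t=(1-\delta_t)Q\oplus\delta_t,\qquad \ell_t(x)=-\operatorname{tr}\sigma_x^t\ln Q^t .$$
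Then $0\le\ell_t(x)\le\ell_{\max}$, with $\ell_{\max}$ independent of $t$ and $K$.

There is $\theta\in(0,\frac12]$, independent of $K$, such that with $\alpha=1/(1-\theta)$,
$$\Big\|\sum_xv(x)e^{\theta\ell_t(x)}\sigma_x^t\Big\|_\alpha\le e^{\theta\chi'}\qquad\text{for all }v\in\mathcal V\text{ and all }t.\tag{3}$$
To see this, recall that $-\theta^{-1}\ln\|\tau\|_\alpha$ is the Rényi entropy of order $\alpha$ of a state $\tau$. It is at most $H(\tau)$ and converges to $H(\tau)$ uniformly as $\theta\to0$. Hence $\theta^{-1}$ times the logarithm of the left side of (3) converges to
$$\mathbb E_v\ell_t-H(\Lambda_tv)=D(\Lambda_tv\|Q^t)\le\chi'-\gamma .$$
The convergence is uniform in $v$ and in the erasure probability in $[\delta,2\delta]$.

Put $k=\lceil1/\delta\rceil$ and $c_0=d^{3/2}e^{\ell_{\max}}$. We choose an integer $J$, then $\kappa$ and $b_0$, and finally $K$, such that
$$c_0e^{-J}\le\frac{\theta\gamma}2,\qquad \kappa=\frac{\theta\gamma}{24Jk},\qquad b_0=\frac{4k\ln|\mathcal X|}\kappa+1,\qquad \frac{2b_0\ln|\mathcal X|}K\le\gamma.\tag{4}$$

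These parameters are now fixed, and $n$ is large. Put $z_n=n^{2/3}u_n^{1/3}$, so that $u_n=o(z_n)$ and $z_n=o(n)$. A *precision* is a sequence $\lambda=e^{-au_n}$ with a constant $a>0$. A quantity is *negligible* if it is eventually below every precision. Implied constants may depend on the parameters and on $a$, but not on the distributions or partitions considered.

**Lemma 1.** *Let $X_1,\dots,X_r$ be random letters such that the law of each, given the preceding ones, lies in $\mathcal V$. Let $F$ be an event on which $\sum_j\ell_t(X_j)\ge\ell$. Then*
$$\big\|\mathbb E[1_F\,\sigma^t_{X_1}\otimes\dots\otimes\sigma^t_{X_r}]\big\|_\alpha\le e^{\theta(r\chi'-\ell)}.$$

*Proof.* For positive semidefinite $Y_x$ and $Z_x$, the argument of [16] gives
$$\Big\|\sum_xY_x\otimes Z_x\Big\|_\alpha\le\Big\|\sum_xY_x\Big\|_\alpha\max_x\|Z_x\|_\alpha.\tag{5}$$
Indeed, let $S$ be the block row $(Y_x^{1/2})_x$. By the Lieb–Thirring inequality, the $\alpha$-th power of the left side is at most $\sum_x\operatorname{tr}[(S^\dagger S)^\alpha]_{xx}\operatorname{tr}Z_x^\alpha$. The first factors sum to $\operatorname{tr}(\sum_xY_x)^\alpha$.

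Now bound $1_F\le e^{-\theta\ell}\prod_je^{\theta\ell_t(X_j)}$ and apply (5) and (3) one site at a time. ∎

For an operator $\omega\ge0$ on at most $n$ sites, let $\omega^\flat$ be the result of replacing each site by $I/d$, independently with probability $u_n/n$. This map is a unital channel, and
$$\omega\le e^{2u_n}\omega^\flat.\tag{6}$$
Define $h(\sigma,\omega)=-\operatorname{tr}\sigma\ln\omega^\flat$. For every distribution $q$,
$$\mathbb E_q\,h(\sigma_X^t,\omega)=H(\Lambda_tq)+D(\Lambda_tq\|\omega^\flat).\tag{7}$$

**Lemma 2.** *Uniformly over product states $\sigma$ and nonzero $\omega\ge0$, the probability that the observable $-\ln\omega^\flat$, measured on $\sigma$, differs from $h(\sigma,\omega)$ by more than $z_n$ is negligible.*

The proof is in the Appendix.

### C. Decomposition into Profiles

Given a partition $T_0,\dots,T_{K-1}$ of $[n]$, let $V_t=\bigcup_{s\ge t}T_s$. We write $x_{<t}$ for the coordinates of $x$ outside $V_t$. For a measure $q$ on $\mathcal X^{V_t}$ and $S\subseteq T_t$, put
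$$q_{X_SR}=\sum_xq(x)\,|x_S\rangle\langle x_S|\otimes\sigma^{t+1}_{x_{V_{t+1}}}.$$
In the rest of this section, $R$ denotes this quantum output on $V_{t+1}$. For a distribution $q$, the conditional total correlation is
$$\Gamma_t(q)=\sum_{j\in T_t}H(X_j|R)-H(X_{T_t}|R).$$
It is nonnegative by strong subadditivity.

A *profile* consists of:

- a partition with $1\le|T_t|\le2n/K$;
- a type on $\mathcal X$ for each block;
- a set $\mathcal B$ of at most $b_0$ block indices, called *bad*;
- integers $h_t,h_t^+,h_t^-\in[0,n\ln(dn)]$ for $t<K$.

There are $n^{O(1)}$ profiles for each partition and $e^{O(n)}$ in total. A pair $(p,q)$ *has* the profile if $p$ is admissible on $\mathcal X^n$, $0\le q\le p$, and the following two conditions hold.

**(P1)** Every $x$ in the support of $q$ has the prescribed block types. With $p_t=p(\cdot|x_{<t})$, the numbers $h_t,h_t^+,h_t^-$ are, respectively, the integer parts of
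$$h(\sigma^t_{x_{V_t}},\Lambda_tp_t),\qquad h(\sigma^{t+1}_{x_{V_t}},\Lambda_{t+1}p_t),\qquad h(\sigma^{t+1}_{x_{V_{t+1}}},\operatorname{tr}_{T_t}\Lambda_{t+1}p_t).$$

**(P2)** For $t\notin\mathcal B$, every $x_{<t}$ of positive probability, and every nonzero measure $q'\le q(x_{<t},\cdot)/p(x_{<t})$,
$$\Gamma_t(\hat q')\le\kappa n/K+\ln(1/|q'|).$$

**Lemma 3.** *Every admissible $p$ on $\mathcal X^n$ is a sum of $n^{O(1)}$ measures $q_i$ and a remainder of mass at most $e^{-2u_n}$, such that each $(p,q_i)$ has a profile and $|q_i|\ge e^{-O(u_n)}$.*

*Proof.* Let $q\le p$ have mass above $e^{-2u_n}$. It suffices to find a restriction of $q$ that has a profile and carries an $n^{-O(1)}$ fraction of its mass. We can then subtract it and repeat.

*Choice of the partition.* Let $X\sim\hat q$. Consider the following observation of the sites other than $j$. Independently, site $i$ shows $X_i$ with probability $a$, nothing with probability $\zeta$, and a system in the state $\sigma_{X_i}$ otherwise. The pattern is known to the observer. Let $\varphi(a,\zeta)\in[0,\ln|\mathcal X|]$ be the conditional entropy of $X_j$ given this observation, averaged over $j$. By data processing,
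$$\varphi(a',\zeta')\le\varphi(a,\zeta)\quad\text{if }a'\ge a\text{ and }\zeta'\le\zeta .$$

Assign each site independently to a uniformly chosen block, and put $\zeta_t=(1-\frac{t+1}K)\delta_{t+1}$. We use the bound $H(X_T|R)\ge\sum_{j\in T}H(X_j|X_{T\setminus j}R)$ and average over the partition and over $X_{<t}$. This gives
$$\mathbb E\,\Gamma_t(\hat q(\cdot|X_{<t}))\le\frac nK\Big[\varphi\Big(\frac tK,\zeta_t+\frac1K\Big)-\varphi\Big(\frac{t+1}K,\zeta_t\Big)\Big].$$
Since $\zeta_t-\zeta_{t+1}\ge\delta/K$, we have $\zeta_{t+k}+1/K\le\zeta_t$. So the subtracted term at index $t$ is at least the positive term at index $t+k$, and the brackets sum to at most $k\ln|\mathcal X|$. By Markov's inequality and the law of large numbers, some partition with $1\le|T_t|\le2n/K$ satisfies
$$\sum_t\mathbb E\,\Gamma_t(\hat q(\cdot|X_{<t}))\le\frac{2kn\ln|\mathcal X|}K.\tag{8}$$

*Choice of the bad indices.* For a distribution $v$ on $\mathcal X^{V_t}$ and $x$ in its support, define
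$$e_S(x)=-\operatorname{tr}\big[(|x_S\rangle\langle x_S|\otimes\sigma^{t+1}_{x_{V_{t+1}}})\ln v_{X_SR}\big],\qquad c_v=\sum_{j\in T_t}(e_{\{j\}}-e_\emptyset)-(e_{T_t}-e_\emptyset).$$
Then $\mathbb E_vc_v=\Gamma_t(v)$. For a nonzero measure $v'\le v$, put $D_S=D(\hat v'_{X_SR}\|v_{X_SR})$. We have $0\le D_\emptyset\le D_S\le\ln(1/|v'|)$, and hence
$$\mathbb E_{\hat v'}c_v=\Gamma_t(\hat v')+\sum_j(D_{\{j\}}-D_\emptyset)-(D_{T_t}-D_\emptyset)\ge\Gamma_t(\hat v')-\ln\frac1{|v'|}.\tag{9}$$
Taking for $v'$ the restriction of $v$ to $\{c_v<0\}$ shows that the negative part of $c_v$ has mean at most one.

Call $t$ bad for $x$ if $c_v(x_{V_t})>\kappa n/K$, where $v=\hat q(\cdot|x_{<t})$. By (8), the mean number of bad indices is at most $2k\ln|\mathcal X|/\kappa+o(1)$. With $\hat q$-probability at least $1/2$, there are therefore at most $b_0$ of them.

Split these sequences according to their bad sets, their block types and the integer parts in (P1). Restrict $q$ to the heaviest of the $n^{O(1)}$ classes. Then (P1) holds by construction. Condition (P2) follows from (9), because $q(x_{<t},\cdot)/p(x_{<t})\le\hat q(\cdot|x_{<t})$. ∎

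From now on, fix a profile that occurs in Lemma 3. Let $\ell_t(V)$ denote $\sum_{j\in V}\ell_t(x_j)$, which is determined by the types when $V$ is a union of blocks. Put $h_K=\beta_K=0$ and
$$\beta_t=\ell_t(V_t)-h_t,\qquad\beta_t^+=\ell_{t+1}(V_t)-h_t^+,\qquad\beta_t^-=\ell_{t+1}(V_{t+1})-h_t^- .$$

**Lemma 4.** *Up to additive errors $O(u_n)$,*
$$0\le\beta_t\le\beta_t^+\le\beta_t^-+|T_t|\chi',\qquad\beta_t^-\le\beta_{t+1}.$$
*In particular, $\beta_t\le|V_t|\chi'+O(u_n)$.*

*Proof.* Take $(p,q)$ with this profile and $|q|\ge e^{-O(u_n)}$, and let $X\sim\hat q$. Apply (7) conditionally on $X_{<t}$. By (6) and data processing, the averaged divergence terms lie between $0$ and $D(\hat q\|p)+2u_n=O(u_n)$.

Thus, up to $O(u_n)$, the numbers $h_t,h_t^+,h_t^-$ are the entropies of the corresponding outputs given $X_{<t}$. Likewise, $\beta_t,\beta_t^+,\beta_t^-$ are their conditional divergences from the tensor powers of $Q^t$ or $Q^{t+1}$. Positivity, data processing and convexity give $0\le\beta_t\le\beta_t^+$ and $\beta_t^-\le\beta_{t+1}$.

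For the remaining inequality, write $T=T_t$ and let $B_T$ be the output $\sigma^{t+1}_{X_T}$. Up to $O(u_n)$,
$$h_t^+-h_t^-=H(B_T|R,X_{<t})\ge H(B_T|X_{T^c}).$$
Put $w=q(x_{T^c})/p(x_{T^c})$. The law $\hat q(\cdot|x_{T^c})$ is supported on the prescribed type and is bounded by $p(\cdot|x_{T^c})/w$. By Lemma 1, its output has entropy at least
$$\ell_{t+1}(T)-|T|\chi'-\theta^{-1}\ln(1/w).$$
By Jensen's inequality, $\mathbb E_{\hat q}\ln(1/w)\le\ln(1/|q|)=O(u_n)$. ∎

### D. Describing Bounded Perturbations

Fix $t<K$. Let $\mathcal T\subseteq\mathcal X^{V_t}$ be the set of sequences with the prescribed block types, and put
$$G=\exp(3\kappa n/K+3z_n).$$
The next lemma shows that a few erasures make the bounded perturbations of a known output cheap to describe.

**Lemma 5.** *Let $\bar p$ be admissible on $\mathcal X^{V_t}$, and let $\Omega=(\Lambda_{t+1}(\bar p1_{\mathcal T}))^\flat$. Let $P$ be a projector of rank at most $Ge^{h_t^+}$. For every precision $\lambda$,*
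$$\ln\operatorname{Cov}\big(\{\mathcal E_t(\Omega\circ g):0\le g\le GP\},\lambda\big)\le\exp\big(|V_t|\chi'-\beta_t^++\gamma n+O(z_n)\big).$$

*Proof.* Write $\sigma_x^\flat=(\sigma_x^{t+1})^\flat$, which is a product state. Give the operator-valued functions on the support of $\bar p$ the inner product
$$\langle F,F'\rangle=\sum_x\bar p(x)\operatorname{tr}\big[\sigma_x^\flat F(x)^\dagger F'(x)\big],$$
with norm $\|\cdot\|$. For $S\subseteq V_t$, define
$$(\Pi_SF)(x)=I_S\otimes\sum_{y}\bar p(y|x_{S^c})\operatorname{tr}_S\big[\sigma^\flat_yF(y,x_{S^c})\big].$$
This is the orthogonal projection onto the functions that do not depend on $x_S$ and act trivially on the sites in $S$. Let $S$ contain each site independently with probability $\vartheta_t$, and put $\bar\Pi=\mathbb E\,\Pi_S\ge0$.

*Passing to a power of $\bar\Pi$.* Let $\Delta=g-g'$ be the difference of two permitted operators, and put $F(x)=1_{\mathcal T}(x)\Delta$. Then $\|F\|\le G$. For a Hermitian contraction $Y$ that acts trivially on $S$,
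$$\operatorname{tr}Y(\Omega\circ\Delta)=\operatorname{Re}\langle Y,F\rangle\le\|\Pi_SF\|.$$
Consequently,
$$\|\mathcal E_t(\Omega\circ\Delta)\|_1\le\mathbb E\|\operatorname{tr}_S(\Omega\circ\Delta)\|_1\le\langle F,\bar\Pi F\rangle^{1/2}.$$
Let $L=JkK$. Jensen's inequality for the spectral measure of $\bar\Pi$ gives
$$\|\mathcal E_t(\Omega\circ\Delta)\|_1^{2L}\le\|F\|^{2L-2}\langle F,\bar\Pi^LF\rangle\le G^{2L}\|\bar\Pi^LF\|.\tag{10}$$

*The resampling chain.* We have $\bar\Pi^L=\mathbb E\,\Pi_{S_1}\cdots\Pi_{S_L}$ with independent sets $S_i$. Fix these sets. Let $W$ be their union and $U=V_t\setminus W$. Starting from $x$, resample the coordinates in $S_1,\dots,S_L$ in turn from their conditional laws under $\bar p$, and call the result $X'$. Then
$$(\Pi_{S_1}\cdots\Pi_{S_L}F)(x)=I_W\otimes\operatorname{tr}_W[\rho\,\Delta],\qquad \rho=\mathbb E\big[1_{\mathcal T}(X')\,\sigma^\flat_{X'_W}\big].$$

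Carry out each resampling one site at a time, and order $W$ by the time of last update. Given the whole history, each new letter has its law in $\mathcal V$. Since $\mathcal V$ is convex, the letters of $X'_W$ in this order satisfy the hypothesis of Lemma 1. Unital channels do not increase Schatten norms, so
$$\|\rho\|_\alpha\le R_0\,e^{|U|\ell_{\max}},\qquad R_0:=\exp\big(\theta(|V_t|\chi'-\ell_{t+1}(V_t))\big).$$

*Counting.* For each $U$, fix a Hermitian basis of the operators on $U$ that is orthonormal for the Hilbert–Schmidt product. Let $\mathcal F$ consist of all operators
$$f=d^{-|U|/2}e^{-|U|\ell_{\max}}\,Y\otimes\rho,$$
as $x$, the sets $S_i$ and the basis element $Y$ vary. Then $|\mathcal F|\le e^{O(n)}$, $\|f\|_1\le1$ and $\|f\|_\alpha\le R_0$.

Suppose that $|\operatorname{tr}\Delta f|\le\mu$ for all $f\in\mathcal F$. Expanding in the basis gives $\|\operatorname{tr}_W[\rho\Delta]\|_2\le\mu c_0^{|U|}$. Each site lies in $U$ independently, with probability at most $e^{-\vartheta_tL}\le e^{-J}$. Hence
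$$\|\bar\Pi^LF\|\le\mu\,\mathbb E\,c_0^{|U|}\le\mu\exp(c_0e^{-J}n).$$
We choose $\mu=(\lambda/G)^{2L}\exp(-c_0e^{-J}n)$. Then (10) gives $\|\mathcal E_t(\Omega\circ\Delta)\|_1\le\lambda$.

Apply Lemma 7 from the Appendix with $R_1=G(\operatorname{rank}P)^\theta$. The logarithm of the number of classes is at most $O(n)\,(8R_0R_1/\mu)^{1/\theta}$. Moreover,
$$\frac1\theta\ln\frac{8R_0R_1}\mu\le|V_t|\chi'-\beta_t^++\frac{(2L+2)\ln G+c_0e^{-J}n}\theta+O(u_n).$$
Since $(2L+2)\ln G\le12Jk\kappa n+O(z_n)$, the claim follows from (4). ∎

### E. Induction over the Blocks

Let $\mathcal C_t$ be the set of all pairs $(p(\cdot|x_{<t}),q')$, where $(p,q)$ has the fixed profile and $0\le q'\le q(x_{<t},\cdot)/p(x_{<t})$. Put
$$E_t=|V_t|\chi'-\beta_t+\gamma n+\sum_{s\in\mathcal B,\ s\ge t}|T_s|\ln|\mathcal X|.$$
By Lemma 4, $E_t\ge0$.

**Lemma 6.** *For every $t\le K$ and every precision $\lambda$,*
$$\ln\operatorname{Cov}\big(\{\Lambda_tq:(p,q)\in\mathcal C_t\},\lambda\big)\le\exp(E_t+O(z_n)).$$

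*Proof.* For $t=K$, the operators are numbers in $[0,1]$, and the claim is clear. Assume it for $t+1$ and all precisions. Since $\lambda$ is arbitrary, polynomial factors in the diameters below are harmless.

*a) Sampling.* Let $\mathcal S=\{T_t\}$ if $t$ is bad. Otherwise, let $\mathcal S$ be the family of one-element subsets of $T_t$. We first describe the operators $q_{X_SR}$ for $S\in\mathcal S$.

For $(p,q)\in\mathcal C_t$ and $y\in\mathcal X^{T_t}$ with $p(y)>0$, put $p_y=p(\cdot|y)$ and $q_y=q(y,\cdot)/p(y)$. Then $(p_y,q_y)\in\mathcal C_{t+1}$, and
$$q_{X_SR}=\sum_yp(y)\,|y_S\rangle\langle y_S|\otimes\omega_y,\qquad\omega_y=\Lambda_{t+1}q_y.\tag{11}$$
Define the projectors
$$P_0=\{(\operatorname{tr}_{T_t}\Lambda_{t+1}p)^\flat\ge e^{-h_t^--1-z_n}\},\qquad P_y=\{(\Lambda_{t+1}p_y)^\flat\le e^{-h_{t+1}+z_n}\}.$$
By (P1), Lemma 2 and the gentle measurement lemma, $\tilde\omega_y=P_0P_y\omega_yP_yP_0$ differs negligibly from $\omega_y$ in trace norm. By (6),
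$$\|\tilde\omega_y\|_2^2\le\|\tilde\omega_y\|_\infty\le e^{-h_{t+1}+z_n+2u_n}.$$
Also, $\operatorname{rank}P_0\le e^{h_t^-+1+z_n}$.

Replace $p(y)$ in (11) by the empirical distribution of
$$m=\big\lceil|\mathcal X|^{|S|}\exp(h_t^--h_{t+1}+3z_n)\big\rceil$$
independent samples. Use $\|Y\|_1\le\sqrt{\operatorname{rank}Y}\,\|Y\|_2$ and compute the variance. With $\tilde\omega_y$ in place of $\omega_y$, the mean trace-norm error is at most $e^{(1+2u_n-z_n)/2}$. Hence one sample list has negligible error in (11) for all $S\in\mathcal S$.

Fix a cover at stage $t+1$ with precision $\lambda'=\lambda e^{-4u_n}$. Describe $(p,q)$ by its sample list and by the index of a covering set for each sampled $\omega_y$. Pairs with the same description have operators $q_{X_SR}$ within $2\lambda'$ of each other.

The logarithm of the number of descriptions is at most $m\exp(E_{t+1}+O(z_n))$. By Lemma 4,
$$-O(u_n)\le h_t^--h_{t+1}=\beta_{t+1}-\beta_t^-\le\beta_{t+1}-\beta_t+|T_t|\chi'+O(u_n).$$
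So this logarithm is at most $\exp(E_t+O(z_n))$.

If $t$ is bad, then $\Lambda_tq$ is the image of $q_{X_{T_t}R}$ under a fixed channel, and we are done. From now on, $t$ is not bad.

*b) A common reference operator.* Call the set of pairs with $|q|\ge\lambda$ and a given description a *cell*. Within a cell, the states $\hat q_{X_jR}$ are within $n^{-3}$ of each other, for each $j\in T_t$. By Fannes' inequality, the quantity
$$H(R)+\sum_{j\in T_t}H(X_j|R)$$
therefore varies by at most one over the normalized measures of the cell and their mixtures. This quantity is an upper bound on $H(X_{T_t}R)$, and for $\hat q$ the difference is $\Gamma_t(\hat q)$. By (P2), every ensemble of states $\hat q_{X_{T_t}R}$ from the closure of the cell thus has Holevo information at most $\kappa n/K+O(u_n)$.

For a compact set of states, a finite ensemble of maximal Holevo information exists, and the divergence of every state in the set from the ensemble average is at most this maximum [19]. Take such an ensemble, with weights $\pi_i$ and pairs $(p_i,q_i)$ in the closure of the cell. The distribution $\bar p=\sum_i\pi_ip_i$ is admissible and depends only on the cell.

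Let $\Omega=(\Lambda_{t+1}(\bar p1_{\mathcal T}))^\flat$. Since $\hat q_i\le p_i1_{\mathcal T}/\lambda$, inequality (6) gives
$$\Omega\ge\lambda e^{-2u_n}\sum_i\pi_i\Lambda_{t+1}\hat q_i.$$
By data processing and operator monotonicity of the logarithm, every pair in the cell satisfies
$$D(\Lambda_{t+1}\hat q\|\Omega)\le\kappa n/K+O(u_n).\tag{12}$$

*c) Describing half of the mass.* Fix $(p,q)$ in the cell, and put $\psi(x)=-\operatorname{tr}\sigma_x^{t+1}\ln\Omega-h_t^+$. By (7) and (P1), every nonzero measure $q'\le q$ satisfies
$$\mathbb E_{\hat q'}\psi=D(\Lambda_{t+1}\hat q'\|\Omega)-D\big(\Lambda_{t+1}\hat q'\|(\Lambda_{t+1}p)^\flat\big)+O(1).$$
For $q'=q$, this is at most $\kappa n/K+O(u_n)$, by (12). For every $q'$, it is at least $-\ln(1/|q'|)-O(u_n)$, because $\operatorname{tr}\Omega\le1$ and $q'\le p$.

Apply the lower bound to the restriction of $q$ to $\{\psi<0\}$. Since $|q|\ge\lambda$, it shows that the negative part of $\psi$ has $\hat q$-mean $O(u_n)$. By Markov's inequality, the restriction $q^*$ of $q$ to $\{\psi\le3\kappa n/K\}$ has mass at least $|q|/2$.

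Let $\tau=\Lambda_{t+1}q^*$, and define
$$P=\{\Omega\ge e^{-h_t^+-3\kappa n/K-z_n}\},\qquad P'=\{(\Lambda_{t+1}p)^\flat\le e^{-h_t^++z_n}\}.$$
The projector $P$ depends only on the cell, commutes with $\Omega$, and has rank at most $Ge^{h_t^+}$. By Lemma 2 and gentle measurement, $\tilde\tau=PP'\tau P'P$ differs negligibly from $\tau$. By (6),
$$0\le\tilde\tau\le e^{-h_t^++z_n+2u_n}P.$$
Hence the operator
$$g=2\int_0^\infty e^{-s\Omega}\,\tilde\tau\,e^{-s\Omega}\,ds$$
satisfies $\Omega\circ g=\tilde\tau$ and
$$0\le g\le e^{-h_t^++z_n+2u_n}P\Omega^{-1}\le GP.$$

Thus $\Lambda_tq^*=\mathcal E_t\tau$ is negligibly close to an operator covered in Lemma 5. We apply that lemma in each cell and use $\beta_t^+\ge\beta_t-O(u_n)$. All operators $\Lambda_tq^*$ are then covered by $\exp\exp(E_t+O(z_n))$ sets of diameter $2\lambda$.

*d) Iteration.* The pair $(p,q-q^*)$ is again in $\mathcal C_t$. After $O(u_n)$ repetitions of b) and c), the remaining mass is below $\lambda$. Listing a covering set for each piece determines $\Lambda_tq$ to within $O(u_n\lambda)$. It multiplies the logarithm of the number of sets by $O(u_n)$, which completes the induction. ∎

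### F. Completion of the Proof

By Lemma 4 and (4),
$$E_0\le n(\chi'+2\gamma)+O(u_n).$$
Decompose an admissible $p$ according to Lemma 3. Describe each of the $n^{O(1)}$ pieces by its profile and by a covering set from Lemma 6, at a sufficiently fine precision. Two distributions with the same description have outputs within $e^{-u_n}$ of each other. Therefore
$$\ln\ln\operatorname{Cov}(\mathcal O_n,e^{-u_n})\le n\big(\chi(\mathcal N_1)+4\gamma\big)+O(z_n).$$
Letting $n\to\infty$ and then $\gamma,\delta\to0$ proves (2). ∎

## VI. Conclusion

We determined the identification capacity of all strictly entanglement-breaking channels and proved an exponential strong converse. For these channels, neither entangled inputs nor incompatible tests raise the identification rate above the transmission capacity. The equality of the two capacities, known for classical inputs since [6], thus holds for almost every measure-and-prepare channel.

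Both parts of Definition 3 are used in the proof. The measure-and-prepare form supplies the classical letters that are sampled, and the loss supplies the erasures in Lemma 5. The proof therefore does not cover the qubit depolarizing channel at $p=2/3$, or channels that are not entanglement-breaking. A natural next case is the quantum erasure channel with erasure probability above $1/2$. Our estimates are also only of first order, so second-order rates in the sense of [4] remain open for the channels treated here.

## Appendix

*Proof of Lemma 2.* Write $\sigma=\bigotimes_j\sigma_j$ and $\mathsf E_jY=I_j\otimes\operatorname{tr}_j(\sigma_jY)$. Let $0<\eta\le1$. Call an operator $Y>0$ *$\eta$-regular* if, for each site $j$, there is an operator $Y_j$ acting trivially on $j$ with $e^{-\eta}Y_j\le Y\le e^\eta Y_j$. The maps $\mathsf E_j$ preserve this property.

For such $Y$, put $Y_0=\mathsf E_jY$, $\Delta=Y-Y_0$ and $Z=Y_0^{-1/2}YY_0^{-1/2}$. Then $e^{-2\eta}\le Z\le e^{2\eta}$. For $s\ge0$, it follows that
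$$\Delta(Y+s)^{-1}\Delta\le\Delta Y^{-1}\Delta=Y_0^{1/2}(Z+Z^{-1}-2)Y_0^{1/2}\le6\eta^2Y_0 .$$
With $R_s=(Y_0+s)^{-1}$, the resolvent identity gives
$$\ln Y-\ln Y_0=\int_0^\infty R_s\Delta R_s\,ds-\int_0^\infty R_s\Delta(Y+s)^{-1}\Delta R_s\,ds .$$
The map $\mathsf E_j$ annihilates the first integral. The second is at most $6\eta^2I$, since $\int_0^\infty R_sY_0R_s\,ds=I$. Hence $\ln\mathsf E_jY\le\mathsf E_j\ln Y+6\eta^2I$. Iterating over the sites gives
$$\ln\operatorname{tr}\sigma Y\le\operatorname{tr}\sigma\ln Y+6\eta^2n.\tag{13}$$

For each $j$, the operator $\omega^\flat$ lies between $\frac{u_n}{dn}\,I_j\otimes\operatorname{tr}_j\omega^\flat$ and $d\,I_j\otimes\operatorname{tr}_j\omega^\flat$. Put $c_n=\ln(dn/u_n)$ and $v=z_n/(12c_n^2n)$. For large $n$, both $v$ and $vc_n$ are at most one. By operator monotonicity, $(\omega^\flat)^{\pm v}$ is $vc_n$-regular. By (13) and Markov's inequality, the probability in the lemma is at most
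$$2\exp\Big(-\frac{z_n^2}{24c_n^2n}\Big)=2\exp\Big(-u_n\,\frac{(n/u_n)^{1/3}}{24\ln^2(dn/u_n)}\Big).$$
This is negligible. ∎

**Lemma 7.** *Let $0<\theta\le1/2$, $\alpha=1/(1-\theta)$ and $\mu>0$. Let $\mathcal F$ be a finite set of Hermitian operators with $\|f\|_\alpha\le R_0$ and $\|f\|_1\le1$. The Hermitian operators $g$ with $\|g\|_{1/\theta}\le R_1$ and $\|g\|_\infty\le G$ can be divided into at most*
$$\big(1+|\mathcal F|(8G/\mu+2)\big)^{(8R_0R_1/\mu)^{1/\theta}}$$
*classes, within each of which $|\operatorname{tr}(g-g')f|\le\mu$ for all $f\in\mathcal F$.*

*Proof.* Given $g$, we build a list of pairs $(f_i,v_i)$. Let $g_i$ be the unique Hermitian operator of least $1/\theta$-norm that satisfies $|\operatorname{tr}g_if_j-v_j|\le\mu/8$ for all $j\le i$. In particular, $g_0=0$. If some $f\in\mathcal F$ has $|\operatorname{tr}(g-g_i)f|>\mu/2$, append $f$ together with the multiple of $\mu/4$ nearest to $\operatorname{tr}gf$. Otherwise, stop.

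The operator $g$ satisfies all constraints, so $\|g_i\|_{1/\theta}\le R_1$. After an addition, $|\operatorname{tr}(g_{i+1}-g_i)f_{i+1}|\ge\mu/4$. By Hölder's inequality, $\|g_{i+1}-g_i\|_{1/\theta}\ge\mu/(4R_0)$.

For $r=1/\theta\ge2$, the Clarkson–McCarthy inequality [23] states that
$$\Big\|\frac{Y+Z}2\Big\|_r^r+\Big\|\frac{Y-Z}2\Big\|_r^r\le\frac{\|Y\|_r^r+\|Z\|_r^r}2 .$$
The midpoint of $g_i$ and $g_{i+1}$ satisfies the first $i$ constraints, so its norm is at least $\|g_i\|_r$. Hence
$$\|g_{i+1}\|_r^r\ge\|g_i\|_r^r+2\Big(\frac\mu{8R_0}\Big)^r,$$
and the list has at most $(8R_0R_1/\mu)^r$ entries. Each entry takes at most $|\mathcal F|(8G/\mu+2)$ values. Two operators with the same list are both within $\mu/2$ of the same final $g_i$ on every $f\in\mathcal F$. ∎
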